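\documentclass[10pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Co}{Corollary}[section]
\newtheorem{Lma}{Lemma}[section]
\newtheorem{Rm}{Remark}[section]

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pn}{\partial_\nu}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Folded Minimal Planes and Non-Round Willmore Spheres\\ in the Schwarzschild Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:} {\it We prove that the centered spheres are not the only area-constrained Willmore spheres in the exterior Schwarzschild manifold. This answers a question recorded by Eichmair, Koerber, Metzger, and Schulze. For every $N$, each sufficiently large area is attained by $N$ pairwise non-congruent embedded area-constrained Willmore spheres which enclose the horizon, and by $N$ others which do not. All of them have Hawking mass greater than half the ambient mass. They are obtained by folding back the end of a complete minimal plane and minimizing the energy near the folded surface. The result also holds in the Reissner--Nordstr\"om manifolds.}

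\section{Introduction}

\subsection{Setting and Main Results}

Let $g_0$ be the Euclidean metric of $\R^3$. We equip $M:=\{x\in\R^3:|x|\ge1\}$ with a metric
\be\label{metric}
g\;=\;h\big(|x|^{-1}\big)^4g_0\:,\qquad h\in C^\infty([0,1])\:,\quad h>0\:,\quad h(0)=1\:,\quad m:=2h'(0)>0\:.
\ee
It is asymptotically flat with mass $m$. The centered sphere $\{|x|=\mathrm{e}^\sigma\}$ has area radius $F(\sigma):=\mathrm{e}^\sigma h(\mathrm{e}^{-\sigma})^2$, and we assume that
\be\label{horizon}
F'(0)\;=\;0\qquad\text{and}\qquad F'(\sigma)\;>\;0\quad\text{for}\:\:\sigma>0\:.
\ee
Thus $\partial M$ is a minimal sphere, called the {\it horizon}, and the other centered spheres are mean convex. The main example is $h(s)=1+s$, the exterior Schwarzschild manifold of mass $2$. Any other positive mass is reached by scaling. The choices $h(s)^2=1+ms+s^2$ with $m>2$ give the subextremal Reissner--Nordstr\"om manifolds.

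Let $\Sigma$ be a closed surface in the interior of $M$, with unit normal $\nu$, mean curvature $H$ (the sum of the principal curvatures), and trace-free second fundamental form $A^\circ$. Its area radius $\la$, inner radius $\rho$, Willmore energy $W$, and Hawking mass $m_H$ are given by
\[
4\pi\la^2=|\Sigma|_g\:,\qquad\rho=\min_\Sigma|x|\:,\qquad W=\int_\Sigma H^2\,d\mu_g\:,\qquad m_H=\frac{\la}{32\pi}\,(16\pi-W)\:.
\]
We call $\Sigma$ an {\it area-constrained Willmore surface} if it is critical for $W$, or equivalently for $m_H$, among surfaces of the same area. This means that for some $\kappa\in\R$,
\be\label{EL}
\Delta H+\big(|A^\circ|^2+\mathrm{Ric}(\nu,\nu)+\kappa\big)H\;=\;0\:.
\ee

The centered spheres solve (\ref{EL}). They also have constant mean curvature, and Brendle \cite{Bre} proved that the Schwarzschild and Reissner--Nordstr\"om exteriors contain no other closed embedded surface of constant mean curvature. For (\ref{EL}), the uniqueness theorems in the literature concern surfaces far from the horizon. Lamm, Metzger, and Schulze \cite{LMS} foliated small perturbations of a Schwarzschild end by solutions, and showed that the leaves are unique among nearly centered mean convex spheres. Koerber \cite{Koe} replaced mean convexity by a smallness condition on $A^\circ$. Eichmair and Koerber \cite{EK,EK2} obtained uniqueness among large spheres with $m_H\ge0$ which avoid a compact set and whose ratio $\rho/\la$ is bounded below. Eichmair, Koerber, Metzger, and Schulze \cite{EKMS} relaxed the last condition to $\log\la\ll\rho$. They point out in \cite[Remark 2]{EKMS} that the counterpart of Brendle's theorem is open:
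\begin{center}
{\it are the centered spheres the only area-constrained Willmore spheres\\ in the exterior Schwarzschild manifold?}
\end{center}
In the direction of existence, Ikoma, Malchiodi, and Mondino \cite{IMM} found small area-constrained Willmore tori in the doubled Schwarzschild manifold. It is also known that spheres close to the horizon can be joined by thin necks so as to produce surfaces of arbitrarily large Hawking mass \cite{Koe}, but these are comparison surfaces and not solutions.

We show that the answer is negative, even among large embedded spheres with positive Hawking mass. The examples are built from complete minimal planes. We set $e:=(0,0,1)$ and $z:=x\cdot e$, and we write $y$ for the distance to the axis $\R e$.

\begin{Prop}\label{planes}
For every $t>1$, there is a complete, properly embedded, minimal plane of revolution $P_t\subset(M,g)$ whose closest point to the horizon is $te$. Its end is a graph
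\[
z\;=\;c(t)\log y+\mathrm{O}(1)\:,\qquad y\gg1\:.
\]
The function $c$ is continuous, and it takes both positive and negative values in every interval $(1,t_0)$.
\end{Prop}

We claim no novelty for the existence of $P_t$, which is elementary; see \cite{BM,CLY} for related minimal surfaces in the Schwarzschild space. What we need is the oscillation of $c$, because its local extrema give rise to Willmore spheres.

\begin{Th}\label{main}
Let $(M,g)$ satisfy (\ref{metric}) and (\ref{horizon}). There exist pairwise disjoint compact intervals $J_1,J_2,\ldots\subset(1,\infty)$ accumulating at $1$, and numbers $m_k>m/2$ and $\la_k>0$, with the following property. For every $k$ and every $\la\ge\la_k$, the interior of $M$ contains a smooth embedded area-constrained Willmore sphere of revolution $\Sigma_{k,\la}$ of area $4\pi\la^2$ such that:
\begin{itemize}
\item[(i)] the inner radius of $\Sigma_{k,\la}$ belongs to $J_k$;
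\item[(ii)] $m_H(\Sigma_{k,\la})\to m_k$ as $\la\to\infty$;
\item[(iii)] $\Sigma_{k,\la}$ encloses the horizon if $k$ is odd, and is null-homologous in $M$ if $k$ is even;
\item[(iv)] as $\la\to\infty$, the surfaces $\la^{-1}\Sigma_{k,\la}$ converge in Hausdorff distance to a round unit sphere through the origin, while $\Sigma_{k,\la}$ subconverges in $C^1_{\mathrm{loc}}$ to a plane $P_t$ with $t\in J_k$;
\item[(v)] $\Sigma_{k,\la}$ maximizes $m_H$ among the spheres of revolution about $\R e$ which have the same area and are sufficiently close to it in $C^2$.
\end{itemize}
\end{Th}

Isometries of $M$ preserve the inner radius, so the following is immediate.

\begin{Co}
Consider the exterior Schwarzschild manifold of mass $m>0$, and let $N\ge1$. For every sufficiently large $A$, there are $2N$ pairwise non-congruent embedded area-constrained Willmore spheres of area $A$ and Hawking mass greater than $m/2$, none of which is a centered sphere. Of these, $N$ enclose the horizon and $N$ do not.
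\end{Co}

\begin{Rm}
In an asymptotically Schwarzschild manifold with horizon boundary and non-negative scalar curvature, stable constant mean curvature spheres of large area avoid any given compact set \cite{CCE}. Theorem \ref{main} shows that this fails for area-constrained Willmore spheres of positive Hawking mass. It confirms the expectation, expressed in \cite{EKMS}, that a compact set must be removed in any uniqueness theorem for such spheres. Our inner radii are bounded, so the result has no bearing on the conjecture of \cite{EKMS} about spheres with large inner radius. We make no claim about stability under variations which break the rotational symmetry.
\end{Rm}

\subsection{Reformulation of the Problem}

Our starting point is the method of Bernard and Rivi\`ere \cite{BR}. They study a minimal or Willmore end in an asymptotically flat space by folding it back with an inversion. The end becomes a point singularity, conformal invariance controls the energy, and the logarithmic growth of the end reappears as a residue at the singular point. We use this idea to construct closed surfaces. A M\"obius transformation which is close to the identity near the horizon folds $P_t$ into a large sphere with one singular point. The Hawking mass of this sphere is close to $m/2\pm c(t)/4$. Near an extremum of $c$ we can therefore maximize the Hawking mass locally. The singular point is free to move in this problem, which forces its residue to vanish.

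Some other ingredients have a history. Closing up minimal surfaces by inversion goes back to Bryant \cite{Bry}. The identity (\ref{liyau}) below is a form of the monotonicity identity behind the Li--Yau inequality \cite{LY,Sim}. The role of the residue in point removability appears in \cite{KS}, and in \cite{CL} for radial graphs. Direct minimization over profile curves is used for instance in \cite{CV}. Counting the crossings of a profile with a plane of symmetry is in the spirit of Hsiang's work \cite{Hsi}.

\subsubsection{Planes of revolution}

We extend $h$ to a smooth positive function on $[0,\infty)$ which is constant on $[2,\infty)$. This extends $g$ to $\R^3$, and it has no effect on the result since all our surfaces will lie in $\{|x|>1\}$. We set
\[
\ell:=\log h\:,\qquad\psi(x):=\ell\big(|x|^{-1}\big)\:,\qquad C_0:=\sup|\ell'|\:.
\]
Then $g=\mathrm{e}^{4\psi}g_0$ and $\ell'(0)=m/2$. From now on $\nu$, $H_0=\mathrm{div}\,\nu$, and $d\mu_0$ denote the Euclidean unit normal, mean curvature, and area element. Recall that the mean curvature for a metric $\mathrm{e}^{4f}g_0$ is $\mathrm{e}^{-2f}(H_0+4\pn f)$.

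A {\it profile} is a curve $\gamma=(y,z):[0,\infty)\to\R^2$ with $\gamma'=(\cos\theta,\sin\theta)$ such that
\[
\theta\in C^0([0,\infty))\cap W^{1,2}_{\mathrm{loc}}((0,\infty))\:,\qquad\gamma(0)=(0,t)\:,\qquad\theta(0)=0\:,\qquad y(s)>0\:\:\text{for}\:\:s>0\:.
\]
Rotating it about the axis gives an immersed plane $S$. We denote its points by $\xi$ and put $r:=|\xi|$. With $\nu=(-\sin\theta,\cos\theta)$ we have
\[
H_0\;=\;-\,\theta'-\frac{\sin\theta}{y}\qquad\text{and}\qquad d\mu_0\;=\;2\pi y\,ds\:.
\]

\subsubsection{Folding an end}

Let $I(x):=x/|x|^2$, and for $\eps\in\R$ let $\Psi_\eps(x):=I(I(x)+\eps e)$. This M\"obius transformation commutes with the rotations about the axis, and its inverse is $\Psi_{-\eps}$. For $\eps\ne0$ it sends $x_\eps:=-e/\eps$ to infinity. If $x=\Psi_{-\eps}(\xi)$ and $\omega:=|e-\eps\xi|$, then
\be\label{mobius}
\frac1{|x|}\;=\;|I(\xi)-\eps e|\;=\;\frac{\omega}{r}\:,\qquad|dx|\;=\;\omega^{-2}|d\xi|\:,\qquad|x-x_\eps|\;=\;\frac1{|\eps|\,\omega}\:.
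\ee
Hence $\Psi_{-\eps}^*g=\mathrm{e}^{4\psi_\eps}\omega^{-4}g_0$, where $\psi_\eps:=\ell(\omega/r)$. In particular $\psi_0=\psi$. Since $|\nabla(\omega/r)|=r^{-2}$, $|\nabla\omega|=|\eps|$, and $|\omega-1|\le|\eps|r$, we have for $r\ge1/2$
\be\label{gradpsi}
|\nabla\psi_\eps|\;\le\;\frac{C_0}{r^2}\qquad\text{and}\qquad|\nabla\psi_\eps-\nabla\psi|\;\le\;C\min\Big\{\frac{|\eps|}{r}\,,\frac1{r^2}\Big\}\:.
\ee

Given a plane $S$ as above, with $t>1$ and $|\eps|t<1$, we define on $S$ the functions
\[
E\;:=\;H_0+4\pn\psi_\eps\:,\qquad a\;:=\;\pn\log r\;=\;\frac{\xi\cdot\nu}{r^2}\:,\qquad b\;:=\;-\,\pn\log\omega\:.
\]
The symbol $\|\cdot\|$ stands for the norm of $L^2(S,d\mu_0)$. We call $(S,\eps)$ a {\it pair} if $\|E\|<\infty$. For $\eps=0$, the equation $E=0$ says that $S$ is minimal for $g$. Direct computation gives
\be\label{ab}
b\;=\;\frac{\eps\cos\theta}{\omega^2}-\frac{\eps^2r^2}{\omega^2}\,a\:,\qquad\pn\psi_\eps\;=\;-\,\ell'\Big(\frac\omega r\Big)\frac\omega r\,(a+b)\:,
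\ee
and the profile satisfies
\be\label{ode}
\theta'+\frac{\sin\theta}{y}\;=\;4\pn\psi_\eps-E\:,\qquad\text{so that}\qquad(y\sin\theta)'\;=\;y\cos\theta\,\big(4\pn\psi_\eps-E\big)\:.
\ee

For $\eps\neq0$, the {\it folded surface} of the pair is $\Sigma:=\Psi_{-\eps}(S)\cup\{x_\eps\}$. Its {\it poles} are the points $\Psi_{-\eps}(te)$ and $x_\eps$. Its Willmore energy and area with respect to $g$ are
\be\label{WA}
W(S,\eps)\;=\;\int_S(E+4b)^2\,d\mu_0\qquad\text{and}\qquad\Ar(S,\eps)\;=\;\int_S\mathrm{e}^{4\psi_\eps}\omega^{-4}\,d\mu_0\:.
\ee
By (\ref{mobius}), the norm of $E$ can also be computed on $\Sigma$:
\be\label{Efold}
\|E\|^2\;=\;\int_\Sigma\Big(H_0+4\pn\psi-4\,\frac{(x-x_\eps)\cdot\nu}{|x-x_\eps|^2}\Big)^2d\mu_0\:.
\ee

\subsubsection{The variational problem}

Let $J\subset(1,\infty)$ be a compact interval and let $\varsigma\in\{-1,1\}$. For large $\la$, we denote by $\Cl_\la$ the set of pairs satisfying
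\be\label{class}
t\in J\:,\qquad\frac1{4\la}\le\varsigma\eps\le\frac1\la\:,\qquad\|E\|\le\la^{-1/4}\:,\qquad\Ar(S,\eps)=4\pi\la^2\:.
\ee
Theorem \ref{main} will follow from Proposition \ref{planes} and the next statement.

\begin{Th}\label{unfolded}
Suppose that $c_J:=\min_J\varsigma c$ is not attained at an endpoint of $J$. Then, for all large $\la$, the energy $W$ attains its minimum on $\Cl_\la$. The folded surface $\Sigma$ of any minimizer is a smooth embedded area-constrained Willmore sphere in the interior of $M$. As $\la\to\infty$, the minimizers satisfy
\be\label{limits}
2\la\varsigma\eps\to1\:,\qquad\la\|E\|^2\to0\:,\qquad\varsigma c(t)\to c_J\:,\qquad m_H(\Sigma)\to\frac m2-\frac{c_J}4\:.
\ee
\end{Th}

\section{Proofs of the Theorems}

\subsection{Minimal and Nearly Minimal Planes}

\subsubsection{Global behavior of the minimal planes}

As long as $|\theta|\le\pi/6$, the initial part of a profile is a graph $z=u(y)$. With $p:=\sin\theta$, equation (\ref{ode}) reads there
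\be\label{inteq}
p(y)\;=\;\frac1y\int_0^y\big(4\pn\psi_\eps-E\big)\,\eta\,d\eta\:,\qquad u(y)\;=\;t+\int_0^y\frac{p}{\sqrt{1-p^2}}\,d\eta\:.
\ee

\begin{Lma}\label{global}
For each $t>1$, there is a unique profile $\gamma_t$ starting at $(0,t)$ with $E=0$ for $\eps=0$. Along it, $r'>0$ for $s>0$, and the zeros of $z$ are simple. As $s\to\infty$, we have $y\to\infty$, $\theta\to0$, and $z/y\to0$.
\end{Lma}

\pf For $\eps=0$ and $E=0$, the right-hand sides of (\ref{inteq}) define a contraction in the supremum norm on a short interval. Its fixed point is a $C^{1,1}$ minimal graph, hence a smooth one. We continue it by (\ref{ode}), which is a regular system while $y>0$.

Write $y=\mathrm{e}^\sigma\sin\beta$ and $z=\mathrm{e}^\sigma\cos\beta$, and put $\alpha:=\theta+\beta$. A dot denotes the derivative with respect to the parameter $\tau$ given by $d\tau=ds/r$ and $\tau(0)=0$. With $k:=F'/F=1+2r\partial_r\psi$, the system becomes
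\[
\dot\sigma=\sin\alpha\:,\qquad\dot\beta=\cos\alpha\:,\qquad\dot\alpha=2k\cos\alpha-\cot\beta\sin\alpha\:.
\]
The functions $U:=F^2\sin\beta\sin\alpha$, $V:=F^2\sin\beta\cos\alpha$, and $Q:=\sin\beta\sin\alpha$ satisfy
\be\label{UV}
\dot U=2kF^2\sin\beta\:,\qquad\dot V=F^2\cos\beta\:,\qquad\dot Q=2k\sin\beta\cos^2\alpha\:.
\ee
Initially $U=0$ and $\sigma=\log t>0$, and $k(\sigma)>0$ whenever $\sigma>0$. Hence $U$ is positive and increasing for $\tau>0$. It follows that $\alpha\in(0,\pi)$, that $\sigma$ increases, and that $Q$ is positive and non-decreasing. Since $\sin\beta\ge Q$ and $\sin\alpha\ge Q$, the curve never returns to the axis, it exists for all $\tau$, and $\sigma\to\infty$.

Now $k\to1$ and $Q\le1$, so (\ref{UV}) shows that $\cos^2\alpha$ is integrable at infinity. For $\tau\ge1$, both $\dot\alpha$ and $\ddot\alpha$ are bounded. We deduce first that $\alpha\to\pi/2$, and then that $\dot\alpha\to0$. The equation for $\alpha$ now gives $\beta\to\pi/2$. This proves the stated limits.

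Finally, the line $\{z=0\}$ solves (\ref{ode}). By uniqueness, a double zero of $z$ would force $z\equiv0$, whereas $z(0)=t$. \fin

We let $P_t$ be the plane generated by $\gamma_t$. As $r$ increases from $t$ to infinity along $\gamma_t$, this plane is complete and properly embedded.

\subsubsection{Stability}

\begin{Lma}\label{stab}
Let $t_*>1$.
\begin{itemize}
\item[(a)] If a sequence of pairs satisfies $(t,\eps,\|E\|)\to(t_*,0,0)$, then its profiles converge to $\gamma_{t_*}$ in $C^1$ on every compact subinterval of $[0,\infty)$.
\item[(b)] There are $\delta,s_0,C>0$ such that every pair with $|t-t_*|+|\eps|+\|E\|\le\delta$ has the following properties. The plane $S$ is embedded, and on it
\be\label{bounds}
y\ge\frac sC\:,\qquad|\theta|\le C\:,\qquad\omega\ge\frac{1+|\eps|r}{C}\:,\qquad\frac r\omega\ge\frac{r}{1+|\eps|r}>1\:.
\ee
We have $z(s_0)\ne0$, and $|\theta|\le\pi/6$ for $s\le1/C$ and for $s\ge s_0$. The part $\{s\ge s_0\}$ is a graph $z=u(y)$ over $\{y\ge y_0\}$, with $y_0\ge2+100\,C_0$. On this graph $r$ increases, $\theta\to0$ as $y\to\infty$, and
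\be\label{decay}
|\sin\theta|+\frac{|u|}{y}\;\le\;C\Big(\frac{\log^2y}{y}+\|E\|\Big)\:,\qquad|a|\;\le\;C\,\frac{\log^2y}{y^2}+a_1\quad\text{with}\quad\|a_1\|\le C\|E\|\:.
\ee
\end{itemize}
\end{Lma}

\pf (a) By (\ref{inteq}), (\ref{gradpsi}), and Lemma \ref{hardy}, we have $|p|\le Cy+\|E\|$ while the profile remains a graph with $|\theta|\le\pi/6$. Hence (\ref{inteq}) holds on a fixed interval $[0,y_1]$. Let $(u_*,p_*)$ describe $\gamma_{t_*}$, and let $D(y)$ be the supremum of $|u-u_*|+|p-p_*|$ over $[0,y]$. Subtracting the two systems gives
\[
D(y)\;\le\;|t-t_*|+C|\eps|+C\|E\|+C\int_0^yD(\eta)\,d\eta\:,
\]
so $D(y_1)\to0$ by Gronwall's lemma. On any later compact interval, $\gamma_{t_*}$ stays away from the axis. There (\ref{ode}) is a regular system whose perturbation tends to zero in $L^1$, and Gronwall's lemma applies again.

(b) By Lemma \ref{global}, we can choose $s_0$ so that $\gamma_{t_*}$ satisfies, at $s=s_0$,
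\[
y>2+100\,C_0\:,\qquad|\theta|<\tfrac1{10}\:,\qquad0<|z|<\tfrac12y\:.
\]
By (a), the same inequalities hold for our pair if $\delta$ is small. Put $y_0:=y(s_0)$. As long as $|\theta|\le\pi/6$ beyond $s_0$, the profile is a graph and
\be\label{endeq}
y\,p(y)\;=\;y_0\,p(y_0)+\int_{y_0}^y\big(4\pn\psi_\eps-E\big)\,\eta\,d\eta\:.
\ee
With (\ref{gradpsi}) and Lemma \ref{hardy}, this gives $|p|\le\frac1{10}+4C_0/y_0+\delta<\frac12$. Therefore the graph extends over all $y\ge y_0$. On it $|u|\le y$, and $rr'=y\cos\theta+u\sin\theta>0$.

On $[0,s_0]$, the profile is $C^1$-close to an embedded arc along which $r$ increases, with $r'(s_0)>0$. So it is embedded there, and $r(s)<r(s_0)$ for $s<s_0$. It follows that $S$ is embedded and that $r\ge(1+t_*)/2$ on $S$. The bounds (\ref{bounds}) follow for small $\delta$. For those on $\omega$, use $|\omega-1|\le|\eps|r$ and $\omega\ge|\eps|y$.

Let $T$ be the operator of Lemma \ref{hardy} on $(y_0,\infty)$. From (\ref{endeq}) and one integration,
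\[
|p|\;\le\;C\,\frac{\log y}{y}+y\,T|E|\:,\qquad|u|\;\le\;C\log^2y+Cy^2\,T(T|E|)\:.
\]
Moreover $|a|\le(|u|+y|p|)/y^2$. Lemma \ref{hardy} now yields $\theta\to0$ and (\ref{decay}), with $a_1:=C\big(T|E|+T(T|E|)\big)$. \fin

\subsubsection{Oscillation of the logarithmic growth and the proof of Proposition \ref{planes}}

Apply Lemma \ref{stab} to $P_t$ for $t$ near $t_*$. On the end, $j:=y\sin\theta$ satisfies
\be\label{jeq}
\frac{dj}{dy}\;=\;4y\,\pn\psi\;=\;-\,4y\,\ell'(r^{-1})\,\frac{u\cos\theta-j}{r^3}\:.
\ee
By (\ref{decay}), the right-hand side is $\mathrm{O}(y^{-2}\log^2y)$, locally uniformly in $t$. Hence the limit
\be\label{defc}
c(t)\;:=\;\lim_{s\to\infty}y\sin\theta
\ee
exists and depends continuously on $t$, and $u=c(t)\log y+\mathrm{O}(1)$. Let $N(t)$ be the number of zeros of $z$ along $\gamma_t$.

\begin{Lma}\label{wrap}
We have $N(t)\to\infty$ as $t\searrow1$.
\end{Lma}

\pf Suppose that $N(t)\le N_0$ along a sequence $t\searrow1$. We use the notation of the proof of Lemma \ref{global}, and we let $\tau_1$ be the time at which $\sigma=1$. The zeros of $z$ divide $[0,\tau_1]$ into at most $N_0+1$ intervals. On each of them $V$ is strictly monotone by (\ref{UV}), so $\dot\beta=\cos\alpha$ changes sign at most once. As $\beta$ stays in an interval of length $\pi/2$, its total variation there is at most $\pi$. Since $1\le|\dot\beta|+\dot\sigma$, we obtain
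\be\label{time}
\tau_1\;\le\;(N_0+1)\pi+1\:.
\ee

On $[0,\tau_1]$ we have $F(0)^2\le F^2\le\Lambda:=F(1)^2$, hence $U,|V|\le\Lambda$. Define
\[
\varpi(U)\;:=\;\int_0^\Lambda\frac{U\,dv}{\sqrt{U^2+v^2}}\;=\;U\operatorname{arsinh}\frac\Lambda U\:.
\]
This function is increasing, it tends to zero with $U$, and $1/\varpi$ is not integrable at $0$. Fix $\tau\le\tau_1$. As $U$ is increasing, we have on $[0,\tau]$
\[
\dot\sigma\;=\;\frac{U}{\sqrt{U^2+V^2}}\;\le\;\frac{U(\tau)}{\sqrt{U(\tau)^2+V^2}}\:.
\]
Where $|\cos\beta|\ge1/2$, we have $|\dot V|\ge F(0)^2/2$, and we use $V$ as the variable of integration on each interval of monotonicity. Where $|\cos\beta|<1/2$, we have $\dot\sigma\le CU(\tau)\le C\varpi(U(\tau))$, and we use (\ref{time}). Altogether,
\be\label{sigmabound}
\sigma(\tau)\;\le\;\log t+C\varpi(U(\tau))\:,
\ee
with $C$ independent of $t$. Taking $\tau=\tau_1$ shows that $U(\tau_1)\ge U_0$ for some fixed $U_0>0$, once $t$ is close to $1$. On the other hand, $k(0)=0$ implies $\dot U\le C\sigma$. With (\ref{sigmabound}), this gives
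\[
\tau_1\;\ge\;\frac1C\int_0^{U_0}\frac{dU}{\log t+\varpi(U)}\:.
\]
The right-hand side tends to infinity as $t\searrow1$, which contradicts (\ref{time}). \fin

We now finish the proof of Proposition \ref{planes}. Fix $t_*>1$. The zeros of $z$ are simple and $z(s_0)\ne0$, so the number $n$ of zeros in $[0,s_0]$ is the same for all $t$ near $t_*$. The sign of $z(s_0)$ is $(-1)^n$.

Suppose that $u$ vanishes somewhere on the end of $P_t$, and let $y_1>y_0$ be its first zero. Then $j(y_1)$ has the sign $(-1)^{n+1}$. Let $L(y):=\max_{[y_1,y]}|j|$, so that $|u(y)|\le2L(y)\log(y/y_1)$. By (\ref{jeq}),
\[
|j(y)-j(y_1)|\;\le\;4C_0L(y)\int_{y_1}^\infty\frac{1+2\log(\eta/y_1)}{\eta^2}\,d\eta\;=\;\frac{12\,C_0}{y_1}L(y)\;\le\;\frac14L(y)\:.
\]
Consequently $L\le\frac43|j(y_1)|$ and $|j-j(y_1)|\le\frac13|j(y_1)|$. Thus $u$ is strictly monotone beyond $y_1$, and $c(t)$ has the sign of $j(y_1)$. We have shown that for $t$ near $t_*$,
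\[
\text{either}\quad N(t)=n\:,\qquad\text{or}\quad N(t)=n+1\:\:\text{and}\:\:(-1)^{n+1}c(t)>0\:.
\]
If $c\ge0$ on an interval $(1,t_0)$, the second case requires $n$ to be odd, so $\lceil N/2\rceil$ is locally constant on $(1,t_0)$. If $c\le0$ on $(1,t_0)$, then $\lfloor N/2\rfloor$ is locally constant for the same reason. In either case $N$ is bounded on $(1,t_0)$, contrary to Lemma \ref{wrap}. \fin

\subsection{The Energy of a Folded Plane}

Let $(S,\eps)$ be a pair as in Lemma \ref{stab}(b), with $\eps\ne0$. The map $\Psi_{-\eps}$ is an inversion centered at $e/\eps$ followed by a similarity, and $\theta$ and $u/y$ tend to zero on the end of $S$. Hence the folded surface is an embedded $C^1$ sphere with a horizontal tangent plane at each pole. By (\ref{mobius}) and (\ref{bounds}), it lies in $\{|x|>1\}$.

The functions $H_0$, $a$, $b$, and $\pn\psi_\eps$ belong to $L^2(S)$, owing to (\ref{gradpsi}), (\ref{ab}), (\ref{bounds}), and (\ref{decay}). The vector field $Y:=\nabla\log\omega$ satisfies $\mathrm{div}_SY=2b^2$ and $Y\cdot\nu=-b$. Its flux through the parallel circles of $S$ tends to $2\pi$ at infinity. The divergence theorem gives $\int_S(2b^2+H_0b)\,d\mu_0=2\pi$. Expanding the square in (\ref{WA}), we obtain
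\be\label{liyau}
W(S,\eps)\;=\;16\pi+\|E\|^2+32\int_Sb\,\pn\psi_\eps\,d\mu_0\:.
\ee

\begin{Lma}\label{expansion}
Consider a sequence of pairs with $t\to t_*>1$, with $0\ne\eps\to0$, and with $\|E\|^2\log|\eps|\to0$. Then
\[
\eps^2\Ar(S,\eps)\;\to\;\pi\qquad\text{and}\qquad W(S,\eps)\;=\;16\pi+\|E\|^2-32\pi m|\eps|+16\pi\eps\,c(t_*)+\mathrm{o}(|\eps|)\:.
\]
\end{Lma}

\pf We may assume that $\eps$ has a fixed sign $\varsigma$. On the end, we use the variable $\eta:=|\eps|y$. For fixed $\eta>0$, the first estimate in (\ref{decay}) gives
\[
\theta\to0\:,\qquad y/r\to1\:,\qquad\omega^2\to1+\eta^2\:,\qquad\omega/r\to0\:.
\]
Moreover $\omega\ge(1+\eta)/C$. The part $\{s\le s_0\}$ has bounded area, so dominated convergence yields
\[
\eps^2\Ar(S,\eps)\;\to\;2\pi\int_0^\infty\frac{\eta\,d\eta}{(1+\eta^2)^2}\;=\;\pi\:.
\]

In view of (\ref{liyau}), it remains to prove that
\be\label{goal}
\int_S\frac b\eps\,\pn\psi_\eps\,d\mu_0\;\to\;\frac\pi2\,c(t_*)-\varsigma\pi m\:.
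\ee
Fix $s_1\ge s_0$. On $\{s\le s_1\}$, the difference $b/\eps-\cos\theta$ tends to zero uniformly. By Lemma \ref{stab}(a) and (\ref{ode}), the integral over this part converges to the following quantity, evaluated on $\gamma_{t_*}$:
\be\label{inner}
2\pi\int_0^{s_1}y\cos\theta\,\pn\psi\,ds\;=\;\frac\pi2\,(y\sin\theta)(s_1)\:.
\ee
On $\{s\ge s_1\}$, formulas (\ref{ab}) and the bound $|\eps|r\le C\omega$ give
\[
\frac b\eps\,\pn\psi_\eps\;=\;-\,\ell'\Big(\frac\omega r\Big)\frac{\eps\cos^2\theta}{r\,\omega^3}+\mathrm{O}\Big(\frac{|a|}{r\omega}+a^2\Big)\:.
\]
By dominated convergence, the integral of the first term tends to
\be\label{outer}
-\,2\pi\varsigma\,\ell'(0)\int_0^\infty\frac{d\eta}{(1+\eta^2)^{3/2}}\;=\;-\,\varsigma\pi m\:.
\ee
For the remainder, note that the integral of $(r\omega)^{-2}$ over the end is at most $C\log(1/|\eps|)$. The second estimate in (\ref{decay}) and the Cauchy--Schwarz inequality then give
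\[
\int_{\{s\ge s_1\}}\Big(\frac{|a|}{r\omega}+a^2\Big)d\mu_0\;\le\;C\int_{s_1/C}^\infty\frac{1+\log^4y}{y^2}\,dy+C\|E\|\sqrt{\log(1/|\eps|)}+C\|E\|^2\:.
\]
The last two terms tend to zero along the sequence. We then let $s_1\to\infty$, and (\ref{goal}) follows from (\ref{inner}), (\ref{outer}), and (\ref{defc}). \fin

\subsection{Minimization and the Proof of Theorem \ref{unfolded}}

We cover $J$ by finitely many intervals $\{|t-t_*|<\delta/2\}$, with $\delta=\delta(t_*)$ as in Lemma \ref{stab}. For large $\la$, part (b) of that lemma applies to every element of $\Cl_\la$, with one of these finitely many $t_*$.

\subsubsection{The folded minimal plane as a competitor}

Choose $\bar t\in J$ with $\varsigma c(\bar t)=c_J$. For the pair $(P_{\bar t},\eps)$ we have $E=4\pn(\psi_\eps-\psi)$. By (\ref{gradpsi}),
\[
\|E\|^2\;\le\;C\eps^2\log(1/|\eps|)\:,
\]
so Lemma \ref{expansion} applies as $\eps\to0$. The area $\Ar(P_{\bar t},\eps)$ is continuous in $\eps\neq0$ and asymptotic to $\pi/\eps^2$. For large $\la$, it therefore equals $4\pi\la^2$ for some $\eps$ with $\varsigma\eps=(1+\mathrm{o}(1))/(2\la)$. This pair belongs to $\Cl_\la$, and we conclude that
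\be\label{upper}
\la\,\Big(\inf_{\Cl_\la}W-16\pi\Big)\;\le\;-\,16\pi m+8\pi c_J+\mathrm{o}(1)\:.
\ee

\subsubsection{Existence and location of a minimizer}

Fix a large $\la$ and a minimizing sequence $(S_i,\eps_i)$ in $\Cl_\la$. We may assume that $t_i$ and $\eps_i$ converge, and that Lemma \ref{stab}(b) applies to all terms with the same $t_*$. By (\ref{ode}) and (\ref{bounds}), the angles $\theta_i$ are bounded in $W^{1,2}_{\mathrm{loc}}((0,\infty))$. A subsequence converges weakly in this space, and locally uniformly on $(0,\infty)$, to a function $\theta$. The curves $\gamma_i$ converge locally uniformly on $[0,\infty)$ to a curve $\gamma$ with tangent angle $\theta$ and with $y\ge s/C$.

The functions $\sqrt{y_i}\,E_i$ are bounded in $L^2(0,\infty)$. By (\ref{ode}), they converge weakly to $\sqrt y\,E$, where $E$ is computed from $\gamma$ and $\eps:=\lim\eps_i$. In particular $\|E\|\le\la^{-1/4}$. Near $s=0$, the limit satisfies $|\theta|\le\pi/6$ and hence (\ref{inteq}). Lemma \ref{hardy} then shows that $\theta(s)\to0$ as $s\to0$. Thus $\gamma$ is a profile and defines a pair $(S,\eps)$.

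The area integrands in (\ref{WA}) are dominated by $Cs(1+s/\la)^{-4}$, so the areas converge and $(S,\eps)\in\Cl_\la$. The functions $\sqrt{y_i}\,(E_i+4b_i)$ converge weakly in $L^2$ on compact subsets of $(0,\infty)$, so $W(S,\eps)\le\liminf W(S_i,\eps_i)$. Hence $(S,\eps)$ is a minimizer.

Next, take minimizers along a sequence $\la\to\infty$ for which $t\to t_*\in J$. By (\ref{class}), Lemma \ref{expansion} applies. It gives $2\la\varsigma\eps\to1$ and
\[
\la\,(W-16\pi)\;=\;\la\|E\|^2-16\pi m+8\pi\varsigma c(t_*)+\mathrm{o}(1)\:.
\]
Comparing with (\ref{upper}), we find that $\la\|E\|^2\to0$ and $\varsigma c(t_*)=c_J$. This proves (\ref{limits}). In particular, for large $\la$,
\be\label{interior}
t\in\mathrm{int}\,J\:,\qquad\frac1{4\la}<\varsigma\eps<\frac1\la\:,\qquad\|E\|<\la^{-1/4}\:.
\ee

\subsubsection{The Euler--Lagrange equation}

Let $\Sigma$ be the folded surface of a minimizer. Consider the variations $x\mapsto x+\zeta X(x)$, where $\zeta$ is small and $X$ is a smooth rotationally invariant vector field, tangent to the meridian planes and constant near each pole. Each varied surface is the folded surface of a pair, with $x_\eps$ placed at the displaced pole. The parameters $t$ and $\eps$ vary continuously. So does $\|E\|$, by (\ref{Efold}): near $x_\eps$ the variation is a translation, which leaves $H_0$ and the singular term unchanged.

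By (\ref{interior}), every small variation of this kind which preserves the area stays in $\Cl_\la$. Since $W>0$, the mean curvature does not vanish identically, so some $X$ changes the area to first order. The Lagrange multiplier rule provides $\kappa\in\R$ such that
\be\label{weak}
\frac{d}{d\zeta}\Big|_{\zeta=0}\big(W-2\kappa\Ar\big)\;=\;0\qquad\text{for all such}\:\:X\:.
\ee
As $\Sigma$ is embedded, these variations can be localized near any point of its generating curve.

Away from the poles, we write this curve locally as a graph over its tangent line. The functional $W-2\kappa\Ar$ then has the form treated in Lemma \ref{onedim}, so $\Sigma$ is smooth away from the poles. There the first variation in (\ref{weak}) is the integral of the left-hand side of (\ref{EL}) against $-2$ times the normal speed. This left-hand side is rotationally invariant, so it vanishes.

\subsubsection{Vanishing of the residues and smoothness at the poles}

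Near either pole, $\Sigma$ is the graph of a radial $C^1$ function $u$ on $\{y\le y_1\}$, with $u'(0)=0$. We use the upward normal and set
\[
w:=\frac1{\sqrt{1+u'^2}}\:,\qquad p:=wu'\:,\qquad G:=\frac{H_0+4\pn\psi}{w}\:,\qquad\text{where}\quad H_0=-\,\frac{(yp)'}{y}\:.
\]
The contribution of this graph to $W-2\kappa\Ar$ is
\[
2\pi\int_0^{y_1}\Big[(H_0+4\pn\psi)^2-2\kappa\,\mathrm{e}^{4\psi}\Big]\frac yw\,dy\:.
\]
Since $W$ is finite, $G$ and $H_0$ belong to $L^2(y\,dy)$. As $p/y=-TH_0$, Lemma \ref{hardy} shows that $p/y\in L^2(y\,dy)$ too. Therefore
\be\label{pG}
\int_0^{y_1}|p|\,|G|\,dy\;<\;\infty\:.
\ee

Let $v$ be smooth, compactly supported in $[0,y_1)$, and constant near $0$. Under the variation $u+\zeta v$, the derivatives of $p$ and $1/w$ are $w^3v'$ and $pv'$. Hence (\ref{weak}) takes the form
\[
\int_0^{y_1}\Big[-2G\,(yw^3v')'+yB_1v'+yB_0v\Big]dy\;=\;0\:,
\]
with $|B_1|\le C(|p|G^2+|G|+1)$ and $|B_0|\le C(|G|+1)$. The value $v(0)$ is free, so $v'$ is an arbitrary test function on $(0,y_1)$. We obtain
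\be\label{residue}
2yw^3G'+yB_1-\int_0^yB_0\,\eta\,d\eta\;=\;0\qquad\text{on}\:\:(0,y_1)\:.
\ee
Had the pole been fixed, the right-hand side would be an undetermined constant. That constant is the residue, and it would allow $G$ to grow like $\log y$.

The integral in (\ref{residue}) is $\mathrm{O}(y)$ by the Cauchy--Schwarz inequality. Thus
\[
|G'|\;\le\;C\,(1+|G|)\,(1+|p|\,|G|)\:.
\]
By (\ref{pG}), $\log(1+|G|)$ has bounded variation near $0$. So $G$ is bounded, and then Lipschitz. It follows that $H_0$, $p/y$, and $p'$ are bounded, so that $u$ is of class $C^{1,1}$ on the disk. In turn, $H_0$ and $H$ are Lipschitz, and Schauder theory for the mean curvature equation shows that $u\in C^{2,1/2}$.

The Lipschitz function $H$ solves (\ref{EL}) on the punctured disk, hence weakly on the whole disk. This is a linear elliptic equation for $H$ with H\"older continuous coefficients. Applying Schauder theory alternately to it and to the mean curvature equation, we find that $u$ is smooth. Therefore $\Sigma$ is a smooth solution of (\ref{EL}), and Theorem \ref{unfolded} is proved. \fin

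\subsection{Proof of Theorem \ref{main}}

Put $\varsigma_k:=(-1)^{k+1}$. By Proposition \ref{planes}, we can choose successively disjoint compact intervals $J_k$, accumulating at $1$, such that $\varsigma_kc$ is positive at the endpoints of $J_k$ and negative somewhere in $J_k$. We apply Theorem \ref{unfolded} to $(J_k,\varsigma_k)$ and let $\Sigma_{k,\la}$ be the folded surface of a minimizer. Then (ii) holds with
\[
m_k\;:=\;\frac m2-\frac14\min_{J_k}\varsigma_kc\;>\;\frac m2\:.
\]

Along any sequence $\la\to\infty$, a subsequence of the parameters $t$ converges to an interior point $t_*$ of $J_k$. By Lemma \ref{stab}, the planes $S$ converge to $P_{t_*}$ in $C^1_{\mathrm{loc}}$, and $r$ increases along their ends. The maps $\Psi_{-\eps}$ tend locally smoothly to the identity, and $|\Psi_{-\eps}(\xi)|\ge r/(1+|\eps|r)$. Hence the spheres converge to $P_{t_*}$ in $C^1_{\mathrm{loc}}$, and their inner radii tend to $t_*$. This proves (i) for large $\la$, and the second part of (iv).

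By (\ref{decay}), the sets $\eps S\cup\{\infty\}$ converge to $\{z=0\}\cup\{\infty\}$ in the one-point compactification of $\R^3$. We have $\eps\Psi_{-\eps}(\xi)=\Psi_{-1}(\eps\xi)$, and $\Psi_{-1}$ maps the limit set onto the sphere with diameter $[-e,0]$. Since $2\la\eps\to\varsigma_k$, the surfaces $\la^{-1}\Sigma_{k,\la}$ converge to the unit sphere centered at $-\varsigma_ke$. This completes (iv).

The embedded sphere $\Sigma_{k,\la}$ meets the axis only at its poles, and does so transversally. The region it bounds thus meets the axis in the segment between the poles, whose heights are $t/(1-\eps t)>1$ and $-1/\eps$. This segment contains the origin exactly when $\eps>0$. As the sphere is disjoint from $\{|x|\le1\}$, we get (iii).

Finally, $t$, $\eps$, and the integral (\ref{Efold}) are continuous under $C^2$ perturbations of a smooth sphere of revolution. By (\ref{interior}), every such sphere which is close enough to $\Sigma_{k,\la}$ and has the same area comes from a pair in $\Cl_\la$. This gives (v). \fin

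\appendix
\section{Appendix}

\subsection{Hardy's Inequality}

\begin{Lma}\label{hardy}
Let $0\le y_0<y_1\le\infty$. For $f\in L^2:=L^2((y_0,y_1),y\,dy)$, set
\[
Tf(y)\;:=\;\frac1{y^2}\int_{y_0}^yf(\eta)\,\eta\,d\eta\:.
\]
Then $\|Tf\|_{L^2}\le\|f\|_{L^2}$ and $y|Tf(y)|\le\|f\|_{L^2}$. Moreover, $y\,Tf(y)$ tends to zero as $y\to0$ if $y_0=0$, and as $y\to\infty$ if $y_1=\infty$.
\end{Lma}

\pf Extend $f$ by zero. In the variable $y^2$, the operator $T$ is one half of Hardy's averaging operator, whose norm on $L^2(0,\infty)$ is $2$. The pointwise bound is the Cauchy--Schwarz inequality. The limits are clear when $f$ has compact support in $(0,\infty)$, and they follow in general by density and the pointwise bound. \fin

\subsection{Regularity for One-Dimensional Integrals}

\begin{Lma}\label{onedim}
Let $K_1>0$, $K_2$, and $K_3$ be smooth functions of $(x,u,u')$, and let $\mathcal{L}:=K_1\,(u''+K_2)^2+K_3$. If $u\in W^{2,2}$ is a critical point of $\int\mathcal{L}\,dx$ on an open interval, with respect to smooth compactly supported variations, then $u$ is smooth.
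\end{Lma}

\pf The Euler--Lagrange equation says that $Z:=2K_1(u''+K_2)$ satisfies
\[
Z'\;=\;\mathcal{L}_{u'}-\int\mathcal{L}_u\,dx+\text{const}
\]
in the sense of distributions. The functions $\mathcal{L}_u$ and $\mathcal{L}_{u'}$ are quadratic polynomials in $u''$ whose coefficients are smooth in $(x,u,u')$. They are locally integrable, so $Z$ is continuous and $u\in C^2$. If $u\in C^n$ with $n\ge2$, the same equation gives $Z\in C^{n-1}$, and hence $u\in C^{n+1}$. \fin

\end{document}
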